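\documentclass{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\def\sH{{\mathfrak H}}
\def\sL{{\mathfrak L}}
\def\sX{{\mathfrak X}}
\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\cC{{\EuScript C}}
\def\cE{{\EuScript E}}
\def\wh#1{{\widehat #1}}
\def\RE{{\rm Re\,}}
\def\ran{{\rm ran\,}}
\def\cran{{\rm \overline{ran}\,}}
\def\dom{{\rm dom\,}}
\def\clos{{\rm clos\,}}
\def\sign{{\rm sign\,}}
\def\Ext{{\rm Ext}}
\newcommand\tA{\widetilde{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extension of operators by a finite rank correction]
{Completion and extension of operators with a negative index by a
finite rank correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

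\begin{abstract}
M.G. Kre\u{\i}n's descriptions of the selfadjoint contractive
extensions of a Hermitian contraction and of the nonnegative
selfadjoint extensions of a nonnegative operator were carried over by
D.~Baidiuk and S.~Hassi to operators and relations with a finite,
minimal negative index. A short self-contained proof of their
theorems is given.

The proof rests on one observation. A symmetric relation $A$ with
$\kappa$ negative squares admits a single operator $G\ge0$ of rank
$\kappa$ such that a selfadjoint extension $\tA$ of $A$ has $\kappa$
negative eigenvalues precisely when $\tA+G\ge0$. The inequalities
$A_K\le\tA\le A_F$ are therefore a translate of the classical ones,
and they hold even without the minimality condition. No limiting
procedures, Kre\u{\i}n space factorizations, or antitonicity theorems
for indefinite relations are needed.
\end{abstract}

\maketitle

\section{Introduction}

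The nonnegative selfadjoint extensions $\tA$ of a densely defined
nonnegative operator $A$ in a Hilbert space were determined by
M.G.~Kre\u{\i}n in \cite{Kr47}. They fill the interval
\[
 A_K\le \tA\le A_F
\]
between the Kre\u{\i}n-von Neumann extension and the Friedrichs
extension. Under the Cayley transform this interval becomes the
interval $T_m\le T\le T_M$ of all selfadjoint contractive extensions
of a Hermitian contraction $T_1$. Nondensely defined operators and
linear relations were treated by T.~Ando and K.~Nishio \cite{AN} and
by E.A.~Coddington and H.S.V.~de~Snoo \cite{CS}. A proof based on
Yu.L.~Shmul'yan's completion theorem \cite{S59} is given in
\cite{HMS04}, with a technique going back to \cite{KM}; for a recent
treatment see \cite{TS}. Negative eigenvalues of extensions have been
counted by means of Weyl functions in \cite{DM}, and liftings with
prescribed negative indices were studied in \cite{CG92}.

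D.~Baidiuk and S.~Hassi \cite{BH} showed that both of Kre\u{\i}n's
descriptions remain valid when the negative index is finite and
minimal. Their proof has three stages. First, a completion theorem
\cite[Theorem~2.1]{BH} is obtained from regularized Schur complements
by passing to a limit. Next, this theorem and a $J$-contractive
factorization derived from it give the result for quasi-contractions
\cite[Theorem~5.2]{BH}. Finally, the result for relations
\cite[Theorem~6.5]{BH} is deduced from two antitonicity theorems for
indefinite operators and relations, whose proofs form the subject of
\cite{BHSW}. The Kre\u{\i}n space versions in \cite{Ba} take the
theorems of \cite{BH} as their starting point, and the completion
problem is connected with Schur complements in Kre\u{\i}n spaces in
\cite{CMM}.

In the present paper all three theorems are proved in full, by
removing the negative squares at the outset. Let $A$ have $\kappa$
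negative squares, and choose $\{e_j,e_j'\}\in A$ with
$(e_j',e_k)=-\delta_{jk}$, $1\le j,k\le\kappa$. Then for every
selfadjoint extension $\tA$ of $A$,
\begin{equation}\label{idea}
 \nu_-(\tA)=\kappa\quad\Longleftrightarrow\quad \tA+G\ge0,
 \qquad\text{where } G=\sum_{j=1}^{\kappa}(\,\cdot\,,e_j')\,e_j'.
\end{equation}
The point is that $G$ does not depend on $\tA$. Hence the extensions
which preserve the index are the nonnegative extensions of $A+G$,
shifted back by $G$. This gives $A_K\le\tA\le A_F$ at once, with no
minimality condition and no separability assumption. The minimality
condition serves only to keep $-1$ out of the spectra of these
extensions.

Section~\ref{sec2} contains the lemma behind \eqref{idea} and the
completion theorem, which follows by completing a square. In
Section~\ref{sec3} the theorem on quasi-contractions is reduced to the
partial fraction expansion of $1/(1-t^2)$. Section~\ref{sec4} treats
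relations; the main result is Theorem~\ref{main}. There the
antitonicity theorems are replaced by differentiation along a line
segment. The only facts assumed are textbook Hilbert space theory and
the basic properties of relations listed in Subsection~\ref{prel}.
Even Kre\u{\i}n's theorem is proved on the way. The other topics of
\cite{BH} (infinite index, liftings, the uniqueness criterion) are not
considered.

Several ingredients are old. Lemma~\ref{key} is a familiar fact on
indefinite inner products, cf. \cite{Bo}, written in the form of
Wedderburn's rank reduction \cite{W}. The supremum in
Section~\ref{sec2} is classical, cf. \cite{AN,AT}, and the positive
and negative parts of a corner are also treated separately in
\cite{CMM}. The use of two completion problems for $I\pm T$ is taken
from \cite{KM,HMS04,BH}, and the forms $a$ and $a_1$ from \cite{BH}.
The differentiation in Proposition~\ref{mono} is the usual proof that
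inversion reverses the order of positive operators. The contribution
here is the reduction \eqref{idea}, made for all extensions
simultaneously, and the proof built on it.

\section{Negative squares and completion of block operators}
\label{sec2}

Hilbert spaces are complex, and $[\sH]$, $[\sH_1,\sH_2]$ denote spaces
of bounded everywhere defined operators. For a Hermitian form $q$
write $q(x)=q(x,x)$, and let $\nu_-(q)$ be the supremum of the
dimensions of the subspaces on which $q$ is negative definite. For a
selfadjoint operator or relation $H$ the index $\nu_-(H)$ of its form
is the dimension of the spectral subspace belonging to $(-\infty,0)$.
If it is finite, the negative spectrum consists of finitely many
eigenvalues.

\subsection{Removal of the negative squares}

\begin{lemma}\label{key}
Let $q$ be a Hermitian form on a linear space $\sX$ and let
$e_1,\dots,e_\kappa\in\sX$ satisfy $q(e_j,e_k)=-\delta_{jk}$. Then
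$\nu_-(q)=\kappa$ if and only if
\begin{equation}\label{corr}
 q(x)+\sum_{j=1}^{\kappa}|q(x,e_j)|^2\ge0,\qquad x\in\sX.
\end{equation}
\end{lemma}

\begin{proof}
The map $x\mapsto x'=x+\sum_j q(x,e_j)e_j$ projects $\sX$ onto the
subspace $\sX'$ of vectors $q$-orthogonal to all $e_j$, and $q(x')$ is
the left side of \eqref{corr}. So \eqref{corr} means that $q\ge0$ on
$\sX'$. If this holds, a negative subspace meets $\sX'$ trivially, and
its dimension is at most ${\rm codim\,}\sX'=\kappa$. If it fails, a
negative vector in $\sX'$ and the vectors $e_j$ span a negative
subspace of dimension $\kappa+1$.
\end{proof}

\subsection{Completions which preserve the index}

Let $H=\int t\,dE_t$ be bounded and selfadjoint with
$\nu_-(H)<\infty$. With the convention $1/0=+\infty$ put
\[
 H^{-1}[v]=\int_{\dR}\frac{d\|E_tv\|^2}{t}\in(-\infty,+\infty].
\]
Let $\sign(0)=1$, and let $|H|^{[-1/2]}$ be the Moore-Penrose inverse
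of $|H|^{1/2}$. By the spectral theorem $H^{-1}[v]$ is finite
precisely when $v\in\ran|H|^{1/2}$, and then
\begin{equation}\label{Hinv}
 H^{-1}[v]=(\sign(H)s,s),\qquad s=|H|^{[-1/2]}v.
\end{equation}
The next result contains \cite[Theorem~2.1]{BH}.

\begin{theorem}\label{compl}
Let $A=(A_{ij})_{i,j=1}^2$ be a bounded selfadjoint operator in
$\sH_1\oplus\sH_2$, let $\nu_-(A_{11})=\kappa<\infty$, and let
$J=\sign(A_{11})$. The following are equivalent:
\begin{enumerate}\def\labelenumi{\rm(\alph{enumi})}
\item $\nu_-(A)=\kappa$;
\item $A_{11}^{-1}[A_{12}y]\le(A_{22}y,y)$ for all $y\in\sH_2$;
\item $\ran A_{12}\subset\ran|A_{11}|^{1/2}$ and $A_{22}\ge S^*JS$,
where $S=|A_{11}|^{[-1/2]}A_{12}$.
\end{enumerate}
The range inclusion in {\rm(c)} implies $S\in[\sH_2,\sH_1]$. Thus,
for given $A_{11}$ and $A_{12}=A_{21}^*$, a completion with index
$\kappa$ exists if and only if this inclusion holds, and the
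admissible corners are $A_{22}=S^*JS+Y$ with $0\le Y\in[\sH_2]$.
\end{theorem}

\begin{proof}
Let $u_1,\dots,u_\kappa$ be orthonormal eigenvectors of $A_{11}$ with
eigenvalues $\lambda_j<0$. Let $Q$ be the orthogonal projection of
$\sH_1$ onto their orthogonal complement, and put $P=A_{11}Q\ge0$.
Apply Lemma~\ref{key} to the form of $A$ with
$e_j=|\lambda_j|^{-1/2}u_j$. At the vector $x\oplus y$, with
$v=A_{12}y$, the left side of \eqref{corr} is
\begin{multline*}
 (A_{11}x,x)+2\RE(x,v)+(A_{22}y,y)
 +\sum_j|\lambda_j|^{-1}\,|\lambda_j(x,u_j)+(v,u_j)|^2\\
 =(Px,x)+2\RE(x,Qv)+(A_{22}y,y)-\sum_j\lambda_j^{-1}|(v,u_j)|^2 .
\end{multline*}
Hence (a) holds if and only if for every $y$
\begin{equation}\label{sup}
 \sup_{x\in\sH_1}\bigl\{-2\RE(x,Qv)-(Px,x)\bigr\}
 +\sum_j\lambda_j^{-1}|(v,u_j)|^2\le(A_{22}y,y).
\end{equation}
If the supremum is finite, scaling $x$ gives
$|(x,Qv)|\le C\|P^{1/2}x\|$, so that $Qv\in\ran P^{1/2}$ by the Riesz
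theorem. If $Qv=P^{1/2}s$ with $s\in\cran P$, the expression in braces
is $\|s\|^2-\|P^{1/2}x+s\|^2$, with supremum $\|s\|^2$. In all cases,
therefore, the supremum equals $P^{-1}[Qv]$, and the left side of
\eqref{sup} is $A_{11}^{-1}[v]$. This proves
(a)~$\Leftrightarrow$~(b).

Under the range inclusion $S$ is closed and everywhere defined, hence
bounded. Now (b)~$\Leftrightarrow$~(c) follows from \eqref{Hinv}.
\end{proof}

\section{Selfadjoint extensions of quasi-contractions}\label{sec3}

Let $\sH=\sH_1\oplus\sH_2$, and consider a bounded symmetric operator
$T_1$ on $\sH_1$ together with its selfadjoint extensions
$T\in[\sH]$:
\[
 T_1=\begin{pmatrix}T_{11}\\T_{21}\end{pmatrix},\qquad
 T=\begin{pmatrix}T_{11}&T_{21}^*\\T_{21}&T_{22}\end{pmatrix}.
\]
Assume that $\kappa=\nu_-(I-T_{11}^2)<\infty$, and let
$\Ext_{T_1,\kappa}(-1,1)$ be the set of those $T$ for which
$\nu_-(I-T^2)=\kappa$. The spectral theorem gives
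$\nu_-(I-T^2)=\nu_-(I+T)+\nu_-(I-T)$, and likewise for $T_{11}$.
Moreover, $\nu_-(I\pm T)\ge\nu_-(I\pm T_{11})$. So $T$ belongs to
$\Ext_{T_1,\kappa}(-1,1)$ precisely when $I+T$ and $I-T$ solve the
respective completion problems
\begin{equation}\label{pm}
 A_\pm^0=\begin{pmatrix}I\pm T_{11}&\pm T_{21}^*\\
 \pm T_{21}&\ast\end{pmatrix},\qquad
 \nu_-(I\pm T)=\nu_-(I\pm T_{11}).
\end{equation}
Put $D=|I-T_{11}^2|^{1/2}$ and $J=\sign(I-T_{11}^2)$. The following is
\cite[Theorem~5.2]{BH}.

\begin{theorem}\label{contr}
The set $\Ext_{T_1,\kappa}(-1,1)$ is nonempty if and only if
\begin{equation}\label{crit}
 \nu_-(I-T_1^*T_1)=\nu_-(I-T_{11}^2).
\end{equation}
In this case $V=\clos(T_{21}D^{[-1]})$ belongs to $[\sH_1,\sH_2]$, and
the operators
\[
 T_m=\begin{pmatrix}T_{11}&DV^*\\VD&-I+V(I-T_{11})JV^*\end{pmatrix},
 \quad
 T_M=\begin{pmatrix}T_{11}&DV^*\\VD&I-V(I+T_{11})JV^*\end{pmatrix}
\]
have the following properties:
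\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $I+T_m$ and $I-T_M$ are the smallest solutions of the problems
$A_+^0$ and $A_-^0$, respectively;
\item $T_m$ and $T_M$ belong to $\Ext_{T_1,\kappa}(-1,1)$;
\item an operator $T=T^*\in[\sH]$ belongs to
$\Ext_{T_1,\kappa}(-1,1)$ if and only if $T_m\le T\le T_M$;
\item the extreme extensions of $-T_1$ are $(-T)_m=-T_M$ and
$(-T)_M=-T_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E_t$ be the spectral family of $T_{11}$. For $y\in\sH_2$ put
\[
 d\mu_y(t)=d\|E_tT_{21}^*y\|^2,\qquad
 \alpha_\pm(y)=\int\frac{d\mu_y(t)}{1\pm t}\in(-\infty,+\infty].
\]
By Theorem~\ref{compl}(b), $I\pm T$ solves the problem $A_\pm^0$ if
and only if
\begin{equation}\label{one}
 \alpha_\pm(y)\le\|y\|^2\pm(T_{22}y,y),\qquad y\in\sH_2.
\end{equation}
The operator
$M=\left(\begin{smallmatrix}I-T_{11}^2&T_{21}^*\\
T_{21}&I\end{smallmatrix}\right)$ has the form
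$((I-T_1^*T_1)x,x)+\|T_{21}x+y\|^2$, so that
$\nu_-(M)=\nu_-(I-T_1^*T_1)$. By Theorem~\ref{compl}(b), then,
\eqref{crit} means that $\int(1-t^2)^{-1}d\mu_y\le\|y\|^2$ for all
$y$. The identity
\[
 \frac{2}{1-t^2}=\frac1{1+t}+\frac1{1-t},
\]
which is also valid at $t=\pm1$, turns this into
\begin{equation}\label{two}
 \alpha_+(y)+\alpha_-(y)\le2\|y\|^2,\qquad y\in\sH_2.
\end{equation}
Since \eqref{two} is the sum of the two inequalities \eqref{one}, the
condition \eqref{crit} is necessary.

Now assume \eqref{crit}. By Theorem~\ref{compl}(c) for $M$, one has
$T_{21}^*=DW$ with a bounded operator $W$ whose range is orthogonal to
$\ker D$. Then $T_{21}=W^*D$, and $W^*$ extends the densely defined
operator $T_{21}D^{[-1]}$. Thus $V=W^*$. Consequently
$d\mu_y=|1-t^2|\,d\|E_tV^*y\|^2$, where neither measure has mass at
$\pm1$, and
\[
 \alpha_\pm(y)=\int(1\mp t)\,\sign(1-t^2)\,d\|E_tV^*y\|^2
 =(V(I\mp T_{11})JV^*y,y).
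\]
So the inequalities \eqref{one} read $T_m\le T$ and $T\le T_M$, while
\eqref{two} reads $T_m\le T_M$. This proves the sufficiency of
\eqref{crit}, (i), (ii), and (iii) for extensions $T$ of $T_1$.

Any $T=T^*$ between $T_m$ and $T_M$ does extend $T_1$, because
$0\le T-T_m\le T_M-T_m$ and $T_M-T_m$ vanishes on $\sH_1$. Finally,
(iv) follows from
$\Ext_{-T_1,\kappa}(-1,1)=-\Ext_{T_1,\kappa}(-1,1)$.
\end{proof}

\section{Kre\u{\i}n's theorem for relations with a finite negative
index}\label{sec4}

\subsection{Ordering and Cayley transforms}\label{prel}

A symmetric relation $A$ in $\sH$ carries the Hermitian form
\[
 a(\wh f,\wh g)=(f',g)=(f,g'),\qquad
 \wh f=\{f,f'\},\ \wh g=\{g,g'\}\in A,
\]
and $\nu_-(A)=\nu_-(a)$ by definition. The set of selfadjoint
extensions $\tA$ of $A$ with $\nu_-(\tA)=\kappa$ is denoted by
$\Ext_{A,\kappa}(0,\infty)$.

The inequality $H_1\le H_2$ between selfadjoint relations means that
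both are bounded from below and that their closed forms satisfy
$\dom h_2\subset\dom h_1$ and $h_1\le h_2$ on $\dom h_2$. This is
equivalent to
\begin{equation}\label{order}
 (H_2+d)^{-1}\le(H_1+d)^{-1}
\end{equation}
for one, and then for every, $d$ such that $-d$ lies strictly below
both lower bounds; see \cite{CS} or \cite[Proposition~2.1]{BHSW}. The
definition by forms shows that adding the same bounded selfadjoint
operator to $H_1$ and $H_2$ preserves the order.

The Cayley transform
\[
 \cC(A)=\{\,\{f+f',f-f'\}:\,\{f,f'\}\in A\,\}=-I+2(I+A)^{-1}
\]
is an involution on linear relations. It preserves inclusions,
closedness, symmetry, and selfadjointness. For symmetric $A$ one has
\begin{equation}\label{cay}
 4a(\wh f)=\|f+f'\|^2-\|f-f'\|^2,\qquad \wh f\in A.
\end{equation}

\subsection{Reduction to nonnegative relations}

In this subsection and the next, $A$ is a closed symmetric relation
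with $\nu_-(A)=\kappa<\infty$, and
$\cE(A)=\Ext_{A,\kappa}(0,\infty)$. No minimality condition is
imposed.

\begin{theorem}\label{interval}
There is an operator $G\ge0$ of rank $\kappa$ such that $A+G\ge0$ and
\begin{equation}\label{shift}
 \cE(A)=\{\,B-G:\,B=B^*\ge0,\ B\supset A+G\,\}.
\end{equation}
In particular, $-\|G\|$ is a lower bound for all members of $\cE(A)$.
Moreover, there are $A_K,A_F\in\cE(A)$ such that a selfadjoint
relation $\tA$ belongs to $\cE(A)$ if and only if $A_K\le\tA\le A_F$.
\end{theorem}

\begin{proof}
Choose $\wh e_j=\{e_j,e_j'\}\in A$, $1\le j\le\kappa$, with
$a(\wh e_j,\wh e_k)=-\delta_{jk}$, and put
$G=\sum_j(\,\cdot\,,e_j')e_j'$. Let $\tA\supset A$ be symmetric, with
form $\tilde a$. For $\wh f\in\tA$ symmetry gives
$\tilde a(\wh f,\wh e_j)=(f,e_j')$, and hence
\[
 \tilde a(\wh f)+\sum_j|\tilde a(\wh f,\wh e_j)|^2=(f'+Gf,f).
\]
By Lemma~\ref{key}, $\nu_-(\tA)=\kappa$ if and only if $\tA+G\ge0$.
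This proves $A+G\ge0$ and \eqref{shift}.

Since the shift by $G$ preserves the order, it suffices to prove the
last statement for $A\ge0$, where it is Kre\u{\i}n's theorem. By
\eqref{cay}, $T_1=\cC(A)$ is then a closed symmetric contraction. Its
domain is therefore closed, and both sides of \eqref{crit} vanish.
Furthermore, $\cC$ maps the nonnegative selfadjoint relations onto the
selfadjoint contractions in $[\sH]$, and it reverses the order by
\eqref{order} with $d=1$. So Theorem~\ref{contr} with $\kappa=0$ gives
the statement, with $A_K=\cC(T_M)$ and $A_F=\cC(T_m)$.
\end{proof}

\subsection{Resolvents and inverses}

An interval contains the segment joining any two of its points. This
is enough to order the resolvents also at points above the lower
bounds.

\begin{proposition}\label{mono}
Let $c>0$, and assume that $-c$ is not an eigenvalue of any member of
$\cE(A)$. Then $-c\in\rho(\tA)$ for all $\tA\in\cE(A)$, and
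\[
 A_1,A_2\in\cE(A),\quad A_1\le A_2
 \quad\Longrightarrow\quad (A_2+c)^{-1}\le(A_1+c)^{-1}.
\]
\end{proposition}

\begin{proof}
The first statement holds because the negative spectrum of $\tA$
consists of eigenvalues. Fix $d>\max\{c,\|G\|\}$ and put
\[
 R_0=(A_2+d)^{-1},\quad R_1=(A_1+d)^{-1},\quad
 R_t=R_0+t(R_1-R_0),\quad 0\le t\le1.
\]
Then $0\le R_0\le R_t\le R_1$. By \eqref{order} the selfadjoint
relation $B_t=R_t^{-1}-d$ satisfies $A_1\le B_t\le A_2$, so that
$B_t\in\cE(A)$ by Theorem~\ref{interval}. Hence $-c\in\rho(B_t)$. With
$s=d-c$ the resolvent identity shows that $I-sR_t$ has the bounded
inverse $I+s(B_t+c)^{-1}$. Therefore
\[
 \frac{d}{dt}\,(B_t+c)^{-1}
 =(I-sR_t)^{-1}(R_1-R_0)(I-sR_t)^{-1}\ge0 .
\]
It remains to integrate over $[0,1]$, since $B_0=A_2$ and $B_1=A_1$.
\end{proof}

\begin{corollary}\label{inverse}
Inversion maps $\cE(A)$ onto $\cE(A^{-1})$ and reverses the order.
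Consequently,
\begin{equation}\label{symm}
 (A^{-1})_F=(A_K)^{-1},\qquad (A^{-1})_K=(A_F)^{-1},
\end{equation}
and a selfadjoint relation $\tA$ belongs to $\cE(A)$ if and only if
$A_F^{-1}\le\tA^{-1}\le A_K^{-1}$.
\end{corollary}

\begin{proof}
Interchanging $f$ and $f'$ does not change the form of a symmetric
relation, so inversion maps $\cE(A)$ onto $\cE(A^{-1})$. By
Theorem~\ref{interval} for $A^{-1}$ there is $b>0$ such that $-b$ lies
strictly below the lower bound of $\tA^{-1}$ for every $\tA\in\cE(A)$.
Then $-1/b$ is not an eigenvalue of any $\tA\in\cE(A)$, and
\[
 (\tA^{-1}+b)^{-1}=b^{-1}I-b^{-2}(\tA+b^{-1})^{-1}.
\]
By Proposition~\ref{mono} with $c=1/b$ the right side increases with
$\tA$. By \eqref{order} this means that $\tA^{-1}$ decreases. Thus
inversion interchanges the smallest and the largest elements, which is
\eqref{symm}. The last statement is now Theorem~\ref{interval} for
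$A^{-1}$.
\end{proof}

\subsection{Extensions with a minimal negative index}

Let $P_1$ be the orthogonal projection onto $\sH_1=\cran(I+A)$, let
$P_2=I-P_1$, and put $a_1(\wh f)=(P_1f',f)$ for $\wh f\in A$. Since
$P_2f'=-P_2f$, one has
\begin{equation}\label{a1}
 a_1(\wh f)=a(\wh f)+\|P_2f\|^2 .
\end{equation}
The main result, \cite[Theorem~6.5]{BH}, can now be proved.

\begin{theorem}\label{main}
Let $A$ be a closed symmetric relation in $\sH$ with
$\nu_-(A)<\infty$, and let $\kappa=\nu_-(a_1)$. Then
$\Ext_{A,\kappa}(0,\infty)$ is nonempty if and only if
$\nu_-(A)=\kappa$. In this case:
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $T_1=\cC(A)$ belongs to $[\sH_1,\sH]$, both sides of
\eqref{crit} equal $\kappa$, and the formula $\tA=-I+2(I+T)^{-1}$ maps
$\Ext_{T_1,\kappa}(-1,1)$ bijectively onto
$\Ext_{A,\kappa}(0,\infty)$.
\item The extreme members of $\Ext_{A,\kappa}(0,\infty)$ are
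\[
 A_F=-I+2(I+T_m)^{-1},\qquad A_K=-I+2(I+T_M)^{-1}.
\]
\item For a selfadjoint relation $\tA$, each of the conditions
\begin{gather*}
 A_K\le\tA\le A_F,\qquad A_F^{-1}\le\tA^{-1}\le A_K^{-1},\\
 (A_F+I)^{-1}\le(\tA+I)^{-1}\le(A_K+I)^{-1}
\end{gather*}
is equivalent to $\tA\in\Ext_{A,\kappa}(0,\infty)$. In the last one
the three resolvents are bounded operators.
\item The relation $A^{-1}$ satisfies the same index condition,
inversion maps $\Ext_{A,\kappa}(0,\infty)$ onto
$\Ext_{A^{-1},\kappa}(0,\infty)$, and \eqref{symm} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{a1}, $\kappa\le\nu_-(A)\le\nu_-(\tA)$ for every selfadjoint
extension $\tA$. So the condition $\nu_-(A)=\kappa$ is necessary, and
by Theorem~\ref{interval} it is sufficient. Assume that it holds; then
$\Ext_{A,\kappa}(0,\infty)=\cE(A)$.

First it is shown that $-1$ is not an eigenvalue of any
$\tA\in\cE(A)$. Suppose that $\wh g=\{g,-g\}\in\tA$ with $g\ne0$. By
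symmetry $(f+f',g)=0$ for all $\wh f\in A$, so that $g=P_2g$. Hence,
for $\wh f\in A$ and $z\in\dC$,
\[
 \tilde a(\wh f+z\wh g)=a(\wh f)-2\RE(f,zg)-\|zg\|^2
 =a_1(\wh f)-\|P_2f+zg\|^2 .
\]
Let $\sL\subset A$ be an $a_1$-negative subspace of dimension
$\kappa$. The right side is negative for every nonzero pair
$(\wh f,z)\in\sL\times\dC$. This gives $\nu_-(\tA)\ge\kappa+1$, a
contradiction. Thus Proposition~\ref{mono} applies with $c=1$. It
shows that $\cC$ maps $\cE(A)$ into $[\sH]$ and reverses the order on
$\cE(A)$.

(i) The closed relation $T_1$ is contained in the bounded operator
$\cC(A_F)$. So it is a bounded operator with closed domain
$\ran(I+A)=\sH_1$. For $\wh f\in A$ and $h=f+f'$ one has $T_1h=f-f'$
and $T_{21}h=2P_2f$. Hence \eqref{cay} and \eqref{a1} give
\[
 4a(\wh f)=((I-T_1^*T_1)h,h),\qquad 4a_1(\wh f)=((I-T_{11}^2)h,h),
\]
and both sides of \eqref{crit} equal $\kappa$. In the same way
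\eqref{cay} gives $\nu_-(\cC(T))=\nu_-(I-T^2)$ for every
$T=T^*\in[\sH]$. Since $\cC$ is an involution which preserves
inclusions, (i) follows.

(ii) The order reversing bijection $\cC$ takes the largest member
$A_F$ of $\cE(A)$ to the smallest member $T_m$ of
$\Ext_{T_1,\kappa}(-1,1)$. Likewise it takes $A_K$ to $T_M$.

(iii) The first two conditions are those of Theorem~\ref{interval} and
Corollary~\ref{inverse}. By (ii) the third one says that
$T_m\le\cC(\tA)\le T_M$, so (i) and Theorem~\ref{contr}(iii) apply.

(iv) Interchanging $f$ and $f'$ changes neither $\sH_1$ nor $a$ nor
$\|P_2f\|$, and hence it does not change $a_1$. The rest is
Corollary~\ref{inverse}.
\end{proof}

\begin{remark}
Theorem~\ref{interval} and Corollary~\ref{inverse} cover relations to
which Theorem~\ref{main} gives no extension. Let $u_1,u_2$ be the
standard basis of $\dC^2$, and define $A$ on $\dC u_1$ by
$Au_1=-u_1+u_2$. Then $\nu_-(A)=1$, whereas $a_1=0$. The selfadjoint
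extensions of $A$ are the matrices $A_x$, $x\in\dR$, below and one
multivalued relation $A_\infty$. Here
\[
 A_x=\begin{pmatrix}-1&1\\1&x\end{pmatrix},\qquad
 G=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
 A_x+G=\begin{pmatrix}0&0\\0&x+1\end{pmatrix}.
\]
Thus $\cE(A)=\{A_x:\,-1\le x\le\infty\}$, with $A_K=A_{-1}$ and
$A_F=A_\infty$. The interval is still present. What fails is its
description by resolvents at $-1$, since $-1$ is an eigenvalue of
$A_F$.
\end{remark}

\end{document}
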